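\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[KdV equation]{A Tracy--Widom barrier for the KdV equation with singular steplike initial profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real $H^{-1}_{loc}$ initial profile vanish on $\R_+$ and have a Schr\"odinger operator bounded below. We show that its KdV evolution stays below the self-similar Hastings--McLeod solution, and that its tau function stays above the GOE Tracy--Widom distribution. Both bounds are independent of the profile and best possible at every point. We also obtain a lower bound for the solution and a pole-free region, which depend only on the bottom of the spectrum.
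\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Grudsky and Rybkin \cite{GR}, later worked out in detail with Remling \cite{GRR}. It concerns the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
\begin{cases}
\partial_tu-6u\partial_xu+\partial_x^3u=0,\qquad x\in\R,\ t>0,\\
u(x,0)=q(x).
\end{cases}
\end{equation}
Put $L_q=-\partial_x^2+q$. For $\kappa\ge0$ let $\cQ_\kappa$ be the set of real $q\in H^{-1}_{loc}(\R)$ which vanish on $\R_+=(0,\infty)$ and satisfy $L_q\ge-\kappa^2$ on test functions. Thus $\cQ_0$ consists of the steplike Miura profiles $r'+r^2$. The theorem says that for $q\in\cQ_0$ the problem is solved by
\begin{equation}\label{dyson}
u=-2\partial_x^2\log\tau,\qquad \tau(x,t)=\det(1+\mathbb H_{x,t}),
\end{equation}
with a Hankel operator $\mathbb H_{x,t}$, and that $u(\cdot,t)$ is meromorphic without real poles.

The existence theory has advanced a great deal since then. Killip--Vi\c san \cite{KV} proved well-posedness in $H^{-1}(\R)$. Regular steplike profiles with negative spectrum and a decaying right tail are treated in \cite{GR15,GR20}, and the meromorphic continuation of such solutions in \cite{Ryb}. For smooth profiles with no decay at either end we refer to the recent papers by Kong--Kotani--Zhang \cite{KKZ} and Wang \cite{Wang}. However, the absence of real poles in \cite{GR,GRR} has remained a qualitative statement. As far as we know, the available pointwise bounds for $u$ involve norms or spectral data of $q$. For sharp bounds of the latter kind, in the finite gap setting, see Wright \cite{Wright}.

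In this note we find the exact bound, and it does not involve $q$ at all. Let $y$ be the Hastings--McLeod solution of the Painlev\'e II equation $y''=sy+2y^3$, and let $F_1$ be the GOE Tracy--Widom distribution function. Set
\[
U=y^2-y',\qquad s=\frac{x}{(3t)^{1/3}},\qquad \cU(x,t)=(3t)^{-2/3}U(s).
\]
We prove that for every $\kappa\ge0$, $q\in\cQ_\kappa$, $x\in\R$ and $t>0$
\begin{equation}\label{main}
-\cU(x,t)-2\kappa^2\le u(x,t)\le\cU(x,t),\qquad \tau(x,t)\ge F_1(s).
\end{equation}
At each point, $\cU$ is the supremum of $u$ over all profiles and $F_1$ is the infimum of $\tau$. The self-similar solution $\cU$ is familiar from long-time asymptotics \cite{AS}. By \eqref{main} it is also a barrier at all times, although \eqref{kdv} has no general comparison principle. This appears to be new even for smooth compactly supported data.

We also show that $u(\cdot,t)$ has no poles within distance $c/K$ of a real point $x$, where $c>0$ is an absolute constant and
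\begin{equation}\label{K}
K=K(x,t)=\kappa+t^{-1/3}+\sqrt{x_-/t},\qquad x_-=\max(-x,0).
\end{equation}
None of the three terms can be dropped. The extension of \eqref{dyson} itself to $\kappa>0$ was anticipated in \cite{GRR}; our contribution lies in the estimates.

The idea is as follows. The symbol of $\mathbb H_{x,t}$ is $R\,\xi_{x,t}$, where $R$ is the reflection coefficient and $\xi_{x,t}(k)=e^{2ikx+8ik^3t}$. Since $R$ continues to the upper half plane, we may change $\xi_{x,t}$ by a bounded analytic function. We replace it, up to a sign, by the reflection coefficient of the even extension of $\cU(\cdot,t)|_{(x,\infty)}$. We then apply the trace formula of Gesztesy--Simon \cite{GS} in the scattering form of \cite{GHS}. Because $U$ is convex, nothing is lost in this step.

Section 2 deals with Hankel operators and constructs the new symbol. Section 3 collects what we need about the reflection coefficient of a singular profile. In Section 4 we prove the estimates for smooth profiles. Section 5 contains the main result and the proof of its sharpness.

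\section{Hankel operators and the Hastings--McLeod solution}

We write $H^\infty$ for the bounded analytic functions on $\C^+$. A function $g$ is called \emph{symmetric} if $g(-\bar k)=\overline{g(k)}$.

\begin{definition}
Let $R$ be analytic and polynomially bounded for $\Im k\ge h>0$. For $x\in\C$ and $t>0$, let $\mathbb H_{x,t}$ be the operator on $L^2(\R_+)$ with kernel $H(p+p')$, where
\[
H(p)=\frac1{2\pi}\int_{\Im k=h}R(k)\xi_{x,t}(k)e^{ikp}\,dk .
\]
We put $\tau_R(x,t)=\det(1+\mathbb H_{x,t})$.
\end{definition}

For $R\in H^\infty$ and real $x$ this is the operator used in \cite{GR}.

\begin{lemma}\label{lem:tau}
The operator $\mathbb H_{x,t}$ is trace class, and $\tau_R$ is smooth on $\C\times\R_+$ and entire in $x$. If $R_n\to R$ pointwise on $\Im k=h$ under a common polynomial bound, then $\tau_{R_n}\to\tau_R$ locally uniformly with all derivatives.
\end{lemma}

\begin{proof}
The rank one kernel $e^{ik(p+p')}$ has trace norm $1/(2h)$, and
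\[
|\xi_{x,t}(\alpha+ih)|=\exp(8th^3-2h\Re x-2\alpha\Im x-24th\alpha^2).
\]
So $\mathbb H_{x,t}$ and all its derivatives are absolutely convergent integrals in trace norm, and dominated convergence applies.
\end{proof}

Recall from \cite{HM} that $y$ is smooth and positive on $\R$, that $y\sim\Ai$ and $y'\sim\Ai'$ at $+\infty$, and that $y\sim\sqrt{|s|/2}$ at $-\infty$. If $R=-1$ and $t=1/3$, then $H(p)=-\frac12\Ai(s+p/2)$. By Ferrari--Spohn \cite{FS}, Tracy--Widom \cite{TW} and scaling,
\begin{equation}\label{TW}
\tau_{-1}(x,t)=F_1(s)=\exp\Big(-\frac12\int_s^\infty\big(y(p)+(p-s)y(p)^2\big)dp\Big).
\end{equation}
In particular $U=-2(\log F_1)''$.

\begin{lemma}\label{lem:U}
On $\R$ we have $U>0$, $-\frac12<U'<0$, $U''>0$ and $0<s+2U<\frac1{2y}$. Consequently
\begin{equation}\label{Ubound}
\cU(x,t)\le\frac{x_-}{6t}+\frac{U(0)}{(3t)^{2/3}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=s+2U$ and $A=s+6U$. The Painlev\'e equation gives
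\[
U'=-yV,\qquad V'=1-2yV,\qquad U'''=AU'+2U.
\]
Suppose $V(s_0)\le0$. Then $V'\ge1$ on $(-\infty,s_0]$, so $V\le s-s_0$ there. This means $y'\ge y^2+s_0/2$, which tends to $+\infty$ as $s\to-\infty$ and contradicts $y>0$. Hence $V>0$. It follows that $U'<0$, that $U>U(+\infty)=0$, and that $A=V+4U>0$.

We use the following observation twice. If $Z''<AZ$ on $\R$ and $Z\le0$ at some point, then $Z\to-\infty$ at one end of the line, because $Z$ is strictly concave wherever it is nonpositive.

First let $Z=V'$, so that $Z''=AZ-V$. At $+\infty$ we have $Z\to1$. If $Z\to-\infty$ at $-\infty$, then $V/|s|\to+\infty$ and hence $-y'/|s|\to+\infty$, contrary to the asymptotics of $y$. Thus $V'>0$, which gives $U'>-\frac12$ and $V<\frac1{2y}$.

Next let $Z=U''$, so that $Z''=AZ+3U'V'<AZ$. Since $U'$ is bounded, $Z$ cannot tend to $-\infty$ at either end. Thus $U''>0$.
\end{proof}

The next lemma is the function theoretic content of the trace formula in \cite{GHS,GS}.

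\begin{lemma}\label{lem:trace}
Let $g$ be symmetric and meromorphic in $\C^+$, and bounded away from finitely many simple poles $i\kappa_j$ with $0<\kappa_j\le\kappa$ and residues $i\gamma_j$, $\gamma_j\ge0$. Suppose that $\Re g>0$ a.e.\ on $\R$, that $k\arg g\in L^1(\R)$, and that
\[
g(i\beta)=1-\frac{v}{2\beta^2}+o(\beta^{-2}),\qquad\beta\to+\infty .
\]
Then for some $\ell\in[0,\kappa^2]$
\[
v=-\frac4\pi\int_0^\infty k\arg g(k)\,dk-2\ell .
\]
\end{lemma}

\begin{proof}
The function $g-\sum 2i\gamma_jk/(k^2+\kappa_j^2)$ is symmetric, lies in $H^\infty$, and has the same real part on $\R$ as $g$. With $z=k^2$, the Schwarz formula for it reads
\[
\Gamma(z):=\frac{ig(k)}{2k}=\frac1\pi\int_0^\infty\frac{\Re g(p)}{p^2-z}\,dp+\sum_j\frac{\gamma_j}{-\kappa_j^2-z}.
\]
So $\Gamma$ is a Herglotz function, positive on $(-\infty,-\kappa^2)$. The function $\zeta(E)=\pi^{-1}\arg\Gamma(E+i0)$ therefore takes values in $[0,1]$ and vanishes for $E<-\kappa^2$. For $E>0$ it equals $\frac12+\pi^{-1}\arg g(\sqrt E)$. Dividing the exponential representation of $\Gamma$ by that of $i/(2\sqrt z)$, we get
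\[
\log g(i\beta)=\mathrm{const}+\int_{-\kappa^2}^0\frac{\zeta(E)\,dE}{E+\beta^2}+\frac2\pi\int_0^\infty\frac{k\arg g(k)}{k^2+\beta^2}\,dk .
\]
The constant is zero since $g(i\beta)\to1$. Multiply by $\beta^2$ and let $\beta\to\infty$.
\end{proof}

We can now construct the symbol on which the whole argument rests.

\begin{lemma}\label{lem:key}
For each $x\in\R$ and $t>0$ there is a symmetric function $\sigma$, analytic in $\C^+$ and continuous up to $\R$, such that
\begin{enumerate}
\item $\xi_{x,t}-\sigma\in H^\infty$;
\item $|\sigma|\le1$ on $\R$, and $\sigma(i\beta)>0$ for $\beta>0$;
\item $\displaystyle\frac4\pi\int_0^\infty k\arcsin|\sigma(k)|\,dk=\cU(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling $k$, we may take $t=1/3$ and $x=s$. Write $\xi=\xi_{s,1/3}$. Let $e^{iks}\mu(s,k)$ be the right Jost solution for the potential $U$, so that
\begin{equation}\label{volt}
\partial_s\mu(s,k)=-\int_s^\infty e^{2ik(p-s)}U(p)\mu(p,k)\,dp,\qquad\mu(+\infty,k)=1.
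\end{equation}
Since $U$ decays faster than any exponential at $+\infty$, $\mu$ is entire in $k$. Put $\nu=ik\mu+\partial_s\mu$ and $M=\nu/\mu$. Integration by parts in \eqref{volt} gives
\begin{equation}\label{Masym}
\mu=1+O(k^{-1}),\qquad M=ik+\frac{U(s)}{2ik}+O(k^{-2}),\qquad k\to\infty,\ \Im k\ge0 .
\end{equation}

Neither $\mu$ nor $\nu$ vanishes for $\Im k\ge0$. For $\Im k>0$ this holds because the Dirichlet and Neumann operators with potential $U>0$ on $(s,\infty)$ are nonnegative. For real $k\ne0$ it follows from $\Im(\nu\bar\mu)=k$, and for $k=0$ from \eqref{volt}. Hence $1/\mu$ and $(k+i)/\nu$ belong to $H^\infty$. Define
\[
\sigma(k)=\frac12\left(\frac{\mu(s,-k)}{\mu(s,k)}+\frac{\nu(s,-k)}{\nu(s,k)}\right)
=\frac{\partial_s\big[\mu(s,k)\mu(s,-k)\big]}{2\mu(s,k)\nu(s,k)} .
\]

\emph{Proof of} (1). By \eqref{TW}, the Marchenko equation
\[
B(p)+H(p)+\int_0^\infty H(p+p')B(p')\,dp'=0,\qquad p>0,
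\]
with $H(p)=-\frac12\Ai(s+p/2)$ is uniquely solvable for each real $s$. By the Marchenko theory and Dyson's formula \cite{Mar,Dy}, its solution is integrable and produces the Jost solution of the potential $-2(\log F_1)''=U$. That is, $\mu=1+\int_0^\infty B(p)e^{ikp}dp$.

Extend $B$ by zero to $p<0$ and regard the left side of the equation as a function on $\R$. It is bounded and supported in $(-\infty,0]$. Since $\int H(p)e^{-ikp}dp=-\xi(k)$ as distributions, its Fourier transform is $N-1$, where
\[
N(s,k)=\mu(s,-k)-\xi(k)\mu(s,k).
\]
As $N$ is bounded on $\R$, it is the boundary value of an $H^\infty$ function. By uniqueness of analytic continuation this function is the entire function $N$ itself. The difference quotients of $N/(k+i)$ in $s$ are uniformly bounded on $\R$, and hence in $\C^+$. So $(k+i)^{-1}N_1\in H^\infty$, where
\[
N_1=\partial_sN-ikN=\nu(s,-k)-\xi(k)\nu(s,k).
\]
Therefore $\sigma-\xi=\frac12(N/\mu+N_1/\nu)\in H^\infty$.

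\emph{Proof of} (2). On $\R$, $\sigma$ is the mean of two unimodular functions. By \eqref{volt}, both $\mu(s,i\beta)$ and $\mu(s,-i\beta)$ are positive and have negative $s$-derivative. So at $k=i\beta$ the numerator and the denominator in the second formula for $\sigma$ are both negative.

\emph{Proof of} (3). Fix $k>0$ and let $W=|\mu|^2$ and $P=-W'$, with primes denoting $s$-derivatives. We claim that $P>0$ on $\R$. Monotonicity statements of this type go back to Hartman \cite{Har}.

Since $U'/U\to-\infty$ at $+\infty$, \eqref{volt} gives $\mu'\sim-\int_s^\infty U$ there. Thus $P>0$ for large $s$. Suppose $P$ has a zero, and let $s_0$ be the largest one. The equation $W'''=4(U-k^2)W'+2U'W$ for products of solutions shows that
\[
\mathcal E=\tfrac12P'^2+2(k^2-U)P^2+2U'WP
\]
satisfies
\[
\mathcal E'=-4U'P^2+2U''WP .
\]
By Lemma \ref{lem:U} this is positive on $(s_0,\infty)$. But $\mathcal E(s_0)\ge0$ and $\mathcal E(+\infty)=0$, a contradiction. The claim follows.

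Thus for $k>0$ we have $\Re M=W'/(2W)<0$, $\Im M=k/W>0$ and $|\sigma|=|\Re M|/|M|$. The symmetric function $g=ik/M\in H^\infty$ therefore satisfies
\[
\Re g(k)>0,\qquad\arg g(k)=-\arcsin|\sigma(k)|,\qquad k>0 .
\]
By \eqref{Masym}, $\arg g=O(k^{-3})$, and Lemma \ref{lem:trace} applies with $v=U(s)$ and $\kappa=0$. This gives (3).
\end{proof}

\section{The reflection coefficient of a singular profile}

Let $\cQ_\kappa^\infty=\cQ_\kappa\cap C_0^\infty(\R_-)$. Convergence of profiles is understood in $H^{-1}_{loc}$.

\begin{lemma}\label{lem:dense}
$\cQ_\kappa$ consists of the distributions $q=w'+w^2-2\kappa w$ with real $w\in L^2_{loc}$ vanishing on $\R_+$. In particular, $\cQ_\kappa^\infty$ is dense in $\cQ_\kappa$.
\end{lemma}

\begin{proof}
By Kappeler--Perry--Shubin--Topalov \cite{KPST}, $L_q\ge-\kappa^2$ if and only if $q+\kappa^2=r'+r^2$ with a real $r\in L^2_{loc}$. One can take $r=\phi'/\phi$ for any positive solution of $L_q\phi=-\kappa^2\phi$. If $\phi$ is not a multiple of $e^{-\kappa x}$ on $\R_+$, then $\phi^{-2}$ is integrable at $+\infty$, and we replace $\phi$ by $\phi\int_x^\infty\phi^{-2}$, which is such a multiple. Now put $w=r+\kappa$. For density, approximate $w$ in $L^2_{loc}$ by real functions from $C_0^\infty(\R_-)$.
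\end{proof}

A semibounded $L_q$ is in the limit point case \cite{HrM}. Let $\phi_-(x,z)$ be its Weyl solution at $-\infty$. Following \cite{GR}, we define the Titchmarsh--Weyl function and the reflection coefficient by
\[
m(z)=-\frac{\partial_x\phi_-(+0,z)}{\phi_-(0,z)},\qquad R(k)=\frac{ik-m(k^2)}{ik+m(k^2)} .
\]
Since $m$ is Herglotz, $|ik+m(k^2)|\ge|\Re k|$ for $k\in\C^+\setminus i\R$. Hence
\begin{equation}\label{Rsector}
|1+R(k)|\le2|k|/|\Re k| .
\end{equation}
We also use \cite[Theorem 2.1]{GRR}: if $q_n\to q$ in $\cQ_\kappa$, so that the primitives vanishing on $\R_+$ converge in $L^2_{loc}$, then $m_n\to m$ locally uniformly off the real line.

\begin{lemma}\label{lem:R}
Let $q\in\cQ_\kappa$ and $h>\kappa$. In the half plane $\Im k\ge h$ the function $R$ is analytic and $|R(k)|\le C_{\kappa,h}(1+|k|)^3$. If $q_n\to q$ in $\cQ_\kappa$, then $R_n\to R$ there.
\end{lemma}

\begin{proof}
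Let first $q\in\cQ_\kappa^\infty$. Then $1+R=-2ikG(k^2)$, where $G(k^2)=-(ik+m(k^2))^{-1}$ is the diagonal Green's function of $L_q$ at $0$. It is the Stieltjes transform of a positive measure on $[-\kappa^2,\infty)$.

For $\kappa<\beta<h$, monotonicity of $m$ and $G(-\beta^2)>0$ give $m(-h^2)\le m(-\beta^2)<\beta$. Hence $G(-h^2)\le(h-\kappa)^{-1}$. For $E\ge-\kappa^2$ and $\Im k\ge h$ we have $|E-k^2|\ge h^2-\kappa^2$, so
\[
|G(k^2)|\le G(-h^2)\sup_{E\ge-\kappa^2}\frac{E+h^2}{|E-k^2|}\le\frac1{h-\kappa}\Big(1+\frac{|k^2+h^2|}{h^2-\kappa^2}\Big).
\]
The general case and the last assertion follow from Lemma \ref{lem:dense}, the convergence of the $m$-functions, and Vitali's theorem.
\end{proof}

\begin{example}\label{ex}
For $q=\gamma\delta$ one has $R=\gamma/(2ik-\gamma)$, see \cite{GR}. As $\gamma\to+\infty$, $R\to-1$ boundedly in $\C^+$. Thus $\cU$ is the solution emitted by an impenetrable wall at the origin.
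\end{example}

\section{Estimates for smooth profiles}

In this section $q\in\cQ_\kappa^\infty$, and $u$ is the Schwartz class solution of \eqref{kdv}. We recall some classical facts \cite{DT,Dy,Mar}.

Let $e^{ikx}\mu(x,t,k)$ now denote the right Jost solution of $L_{u(\cdot,t)}$. The function $\psi=e^{ikx+4ik^3t}\mu$ satisfies the Lax equation
\begin{equation}\label{lax}
\psi_t=-4\psi_{xxx}+6u\psi_x+3u_x\psi .
\end{equation}
Let $g(x,t,k)$ be $-2ik$ times the diagonal Green's function of $L_{u(\cdot,t)}$ at energy $k^2$. As a function of $k$ it is symmetric, meromorphic in $\C^+$, and bounded away from the points $i\kappa_j$, where $-\kappa_j^2\ge-\kappa^2$ are the eigenvalues. With norming constants $c_j>0$,
\begin{align}
g&=|\mu|^2+R\,\xi_{x,t}\,\mu^2=|\mu|^2+R\psi^2,&&k\in\R,\label{g1}\\
\operatorname*{Res}_{k=i\kappa_j}g&=ic_j\,\xi_{x,t}(i\kappa_j)\,\mu(x,t,i\kappa_j)^2,\label{g2}\\
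g&=1+\frac{u(x,t)}{2k^2}+O(k^{-3}),&&k\to\infty,\ \Im k\ge0.\label{g3}
\end{align}
For real $k\ne0$ we have $|R|<1$ and $\mu\ne0$.

At $x=t=0$ we have $\mu=1$ and $g=1+R$. So $R$ is bounded away from its poles $i\kappa_j$, has residues $ic_j$, and is $O(k^{-3})$. Moving the contour from $\Im k=h>\kappa$ to $\R$ shows that $\mathbb H_{x,t}$ is the usual Marchenko operator. Hence $\tau_R>0$ for real $x$, and $u=-2\partial_x^2\log\tau_R$.

\begin{lemma}\label{lem:real}
We have $-\cU-2\kappa^2\le u\le\cU$ on $\R\times\R_+$.
\end{lemma}

\begin{proof}
Fix $(x,t)$, take $\sigma$ from Lemma \ref{lem:key}, and put
\[
\tilde g=g-R\,(\xi_{x,t}-\sigma)\,\mu^2 .
\]
Both $\xi_{x,t}-\sigma$ and $\mu$ are symmetric and lie in $H^\infty$. So $\tilde g$ is symmetric, is bounded away from the points $i\kappa_j$, and has the asymptotics \eqref{g3}. By \eqref{g2} its residues are $ic_j\sigma(i\kappa_j)\mu(x,t,i\kappa_j)^2\in i[0,\infty)$. By \eqref{g1}, for real $k\neq0$,
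\[
\tilde g=|\mu|^2\big(1+R\sigma\mu/\bar\mu\big).
\]
Therefore $\Re\tilde g>0$ and $|\arg\tilde g|\le\arcsin|R\sigma|\le\arcsin|\sigma|$. Lemma \ref{lem:trace} and Lemma \ref{lem:key}(3) now give $|u(x,t)+2\ell|\le\cU(x,t)$ with $0\le\ell\le\kappa^2$.
\end{proof}

To leave the real line we use a form of the Deift--Trubowitz trace formula \cite{DT}, moved into $\C^+$ by means of almost analytic cutoffs.

\begin{lemma}\label{lem:disc}
There are absolute constants $c,C>0$ with the following property. If $x_0\in\R$, $t>0$ and $K=K(x_0,t)$, then $|u(z,t)|\le CK^2$ for all complex $z$ with $|z-x_0|<c/K$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Write $k=\alpha+i\beta$. Let $a=AK$ with a large absolute $A\ge2$, and let
\[
S=\{k:\ |\alpha|\ge a,\ 0<\beta\le|\alpha|/2\}.
\]

\emph{Step 1: decay of $\psi$ for $k\in S$.} Let $I=\int_x^\infty|\psi|^2$. The Schr\"odinger equation and \eqref{lax} give
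\[
\Im(\psi_x\bar\psi)=\Im(k^2)\,I,\qquad \partial_tI=-4|\psi_x|^2-(8\Re k^2-2u)|\psi|^2 .
\]
Define a path $X(t')$, $0\le t'\le t$, as follows. It stays at $x_1=\max(x_0,t^{1/3})$ until time $t/2$ and then moves with constant speed to $X(t)=x_0$. Thus $|\dot X|\le2K^2$.

Along this path $u\le\cU\le CK^2$ by Lemma \ref{lem:real}. On the first part this holds because $s^2U(s)$ is bounded for $s>0$, and on the second part it follows from \eqref{Ubound}. In $S$ we have $\Re k^2\ge\frac35|k|^2$ and $|\Im k^2|\ge|k|\beta$. So for large $A$ we get $8\Re k^2-2u+\dot X\ge4|k|^2$, and
\[
\frac{d}{dt'}I(X(t'),t')\le-4\big(|\psi_x|^2+|k\psi|^2\big)\le-8|k|\,|\Im(\psi_x\bar\psi)|\le-8|k|^2\beta I .
\]
Initially $\psi=e^{ikx}$ on $\R_+$. Hence
\begin{equation}\label{Idecay}
I(x_0,t)\le(2\beta)^{-1}e^{-8t|k|^2\beta},\qquad k\in S .
\end{equation}

\emph{Step 2: Cauchy data at $x_0$.} From now on $t$ is fixed. Let $k\in\C^+$ with $|k|\ge a$, and let $\Delta_\mp$ be the intervals of length $1/|k|$ immediately to the left and to the right of $x_0$. By Lemma \ref{lem:real} and \eqref{Ubound}, $|u|\le|k|^2$ on $\Delta_\pm$ if $A$ is large. After rescaling to a unit interval, we see that any solution of $L_u\phi=k^2\phi$ satisfies
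\[
[\phi]^2\le C|k|\int_{\Delta_\pm}|\phi|^2,\qquad\text{where }[\phi]:=|\phi(x_0)|+|\phi'(x_0)|/|k| .
\]

Write the Green's function as $\phi_-(x)\phi_+(x')$ for $x\le x'$, so that $g=-2ik\phi_-\phi_+$. The block of the resolvent between $\Delta_-$ and $\Delta_+$ has rank one, and so
\[
\|\phi_-\|_{L^2(\Delta_-)}\|\phi_+\|_{L^2(\Delta_+)}\le\frac1{\operatorname{dist}(k^2,[-\kappa^2,\infty))}\le\frac{C}{|k|\beta}.
\]
Together with \eqref{Idecay} this gives
\begin{equation}\label{cauchy}
[\phi_-][\phi_+]\le\frac C\beta\quad(|k|\ge a),\qquad[\psi]^2\le\frac{C|k|}{\beta}e^{-8t|k|^2\beta}\quad(k\in S).
\end{equation}

\emph{Step 3: a formula for $u$.} Fix an even $\theta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put
\[
\chi(k)=\Big(\theta\big(\tfrac\alpha a\big)+\tfrac{i\beta}a\,\theta'\big(\tfrac\alpha a\big)\Big)\theta\big(\tfrac\beta a\big),\qquad\omega(k)=(1-\chi(k))\,\theta\big(\tfrac{4\beta}\alpha\big).
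\]
Then $\chi=1$ for $|k|\le a$, $\chi=0$ for $|k|\ge3a$, and $\omega$ is supported in $\overline S$.

Apply Stokes' formula to $(1-\chi)kg$ on a large half disc. By \eqref{g3} the arc contributes $i\pi u/2$ in the limit. On the diameter use \eqref{g1}: the term $(1-\chi)k|\mu|^2$ is odd and drops out, and the remaining term is $\omega kR\psi^2$. Apply Stokes' formula to this function too. Its integrals over the arcs tend to zero, since $R=O(k^{-3})$ and $\psi$ is bounded on $S$ for fixed $(x,t)$. We obtain, for real $x$,
\begin{equation}\label{rep}
u(x,t)=-\frac4\pi\iint_{\C^+}k\Big(-2ik\,\phi_-(x)\phi_+(x)\,\bar\partial\chi+R\,\psi(x)^2\,\bar\partial\omega\Big)d\alpha\,d\beta .
\end{equation}

\emph{Step 4: continuation.} Let $\Lambda\ge1$, and suppose that $|u|\le\Lambda K^2$ in a disc $|z-x_0|<\rho$ with $\rho\le\Lambda^{-1/2}/K$. Solutions of $L_u\phi=k^2\phi$ extend holomorphically to this disc. By Gronwall's inequality,
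\[
|\phi(z)|\le[\phi]\exp\big(\rho\sqrt{|k|^2+\Lambda K^2}\big)\le[\phi]\,e^{1+|k|/K}.
\]
By \eqref{cauchy} and \eqref{Rsector}, the integrand in \eqref{rep} at the point $z$ is then at most
\[
C\frac{|k|^2}{\beta}\Big(|\bar\partial\chi|+|\bar\partial\omega|e^{-8t|k|^2\beta}\Big)e^{2|k|/K}.
\]
For $|k|\le3a$ this is bounded, because $|\bar\partial\chi|+|\bar\partial\omega|\le C\beta/K^2$ there. For $|k|>3a$ we have $\bar\partial\chi=0$, while $\bar\partial\omega=O(1/|k|)$ is supported where $\beta\ge|k|/5$. As $t\ge K^{-3}$, the bound there becomes $C\exp(2|k/K|-|k/K|^3)$.

So \eqref{rep} continues analytically to the disc and yields $|u|\le C_1K^2$ in it, with $C_1$ independent of $\Lambda$. Choose an absolute $\Lambda>C_1$ such that also $|u(x_0,t)|<\Lambda K^2$. Since $u(\cdot,t)$ is meromorphic by Lemma \ref{lem:tau}, a continuity argument in $\rho$ shows that the bound holds up to $\rho=\Lambda^{-1/2}/K$.
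\end{proof}

\section{Main result}

\begin{theorem}\label{thm}
Let $\kappa\ge0$ and $q\in\cQ_\kappa$. Put $\tau=\tau_R$ and $u=-2\partial_x^2\log\tau$.
\begin{enumerate}
\item The function $u$ is a smooth solution of the KdV equation on $\R\times\R_+$, meromorphic in $x\in\C$, and $u(\cdot,t)\to q$ in $H^{-1}_{loc}$ as $t\to0$. If $q_n\to q$ in $\cQ_\kappa$, then $u_n\to u$ locally uniformly on $\R\times\R_+$ with all derivatives. If $q\in H^{-1}(\R)$, then $u$ is the solution of \cite{KV}.
\item For all $x\in\R$ and $t>0$,
\[
-\cU(x,t)-2\kappa^2\le u(x,t)\le\cU(x,t),\qquad\tau(x,t)\ge F_1\Big(\frac{x}{(3t)^{1/3}}\Big).
\]
\item For $x\in\R$, $t>0$ and $K$ as in \eqref{K}, the function $u(\cdot,t)$ is holomorphic in the disc $|z-x|<c/K$ and satisfies $|u|\le CK^2$ there. The constants $c,C>0$ are absolute.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w$ from Lemma \ref{lem:dense} and real $w_n^0\in C_0^\infty(\R_-)$ converging to $w$ in $L^2_{loc}$. Let $q_n\in\cQ_\kappa^\infty$ be the corresponding profiles. Both $\log\tau_n$ and its $x$-derivative decay exponentially at $+\infty$. So by Lemma \ref{lem:real},
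\[
\log\tau_n(x,t)=-\frac12\int_x^\infty(p-x)u_n(p,t)\,dp\ge-\frac12\int_x^\infty(p-x)\,\cU(p,t)\,dp=\log F_1(s).
\]
By Lemmas \ref{lem:tau} and \ref{lem:R}, $\tau_n\to\tau$ with all derivatives. Hence $\tau\ge F_1(s)>0$, and $u_n\to u$ with all derivatives, locally uniformly on $\R\times\R_+$. Thus $u$ solves the KdV equation and (2) holds. The same two lemmas give continuity along an arbitrary convergent sequence in $\cQ_\kappa$. Since $u_n\to u$ also at the complex points where $\tau\ne0$, (3) follows from Lemma \ref{lem:disc}.

If $q\in H^{-1}(\R)$, then $q$ is an $H^{-1}(\R)$ limit of real functions from $C_0^\infty(\R_-)$. Being bounded in $H^{-1}(\R)$, these lie in a common class $\cQ_{\kappa'}$. As the flow of \cite{KV} is the continuous extension of the Schwartz flow, it agrees with $u$.

For the initial condition we use Kato's local smoothing argument \cite{Kato}. By the Gardner transform, $u_n=\partial_xw_n+w_n^2-2\kappa w_n$, where $w_n$ is the Schwartz solution of
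\begin{equation}\label{gardner}
\partial_tw_n=\partial_x\big(2w_n^3-6\kappa w_n^2-\partial_x^2w_n\big),\qquad w_n(\cdot,0)=w_n^0 .
\end{equation}
Let $\varphi(x)=\int_{-\infty}^x\eta^4$ with a real $\eta\in C_0^\infty(\R)$. Since $|\varphi'''|\le C_\eta\eta^2$,
\[
\frac d{dt}\int\varphi w_n^2=\int\varphi'''w_n^2-\int\varphi'\big(3(\partial_xw_n)^2+3w_n^4-8\kappa w_n^3\big)\le C_{\eta,\kappa}-\int\varphi'w_n^4 .
\]
As $\eta$ is arbitrary, the $w_n$ are bounded in $L^\infty_tL^2_x$ and in $L^4_{x,t}$ on compact subsets of $\R\times[0,\infty)$. By \eqref{gardner}, $w_n(t)\to w_n^0$ weakly in $L^2_{loc}$ as $t\to0$, uniformly in $n$. Moreover,
\[
\int\varphi\,(w_n(t)-w_n^0)^2\le C_{\eta,\kappa}t-2\int\varphi w_n^0\,(w_n(t)-w_n^0).
\]
The functions $\varphi w_n^0$ have a common compact support and form a precompact set in $L^2$. So the right side tends to zero uniformly in $n$. Hence $u_n(\cdot,t)\to q_n$ in $H^{-1}_{loc}$ uniformly in $n$, and it remains to let $n\to\infty$.
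\end{proof}

\begin{theorem}\label{thm:sharp}
The estimates of Theorem \ref{thm} are sharp in the following sense.
\begin{enumerate}
\item For every $x\in\R$ and $t>0$ we have $\sup u(x,t)=\cU(x,t)$ and $\inf\tau(x,t)=F_1(s)$, where $q$ runs over $\cQ_0^\infty$.
\item We have $\inf_{q\in\cQ_0}u(x,t)=-(1+o(1))\,\cU(x,t)$ as $s\to\pm\infty$.
\item As $s\to-\infty$, there are $q\in\cQ_0$, depending on $(x,t)$, for which $u(\cdot,t)$ has a pole at distance $(\frac\pi2+o(1))\sqrt{6t/|x|}$ from $x$.
\item Let $\kappa>0$ and $q=-2\kappa\delta\in\cQ_\kappa$. As $t\to\infty$, $u(\cdot,t)$ takes values on $\R_+$ tending to $-2\kappa^2$, and has a pole whose imaginary part tends to $\pi/(2\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Example \ref{ex} and Lemmas \ref{lem:tau}, \ref{lem:dense} and \ref{lem:R}, there are $q_n\in\cQ_0^\infty$ with $\tau_n\to\tau_{-1}$ locally uniformly on $\C\times\R_+$. This proves (1).

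For (2) and (3) we use the commutation method \cite{DT,GSS}. Fix $\varepsilon>0$. Let $\psi_n>0$ be the function $\psi$ for $u_n$ at $k=i\varepsilon$, and let $I_n=\int_x^\infty\psi_n^2$. The successive Darboux transforms
\[
u_n^{(1)}=u_n-2\partial_x^2\log\psi_n,\qquad u_n^{(2)}=u_n-2\partial_x^2\log I_n
\]
are Schwartz class KdV solutions. They are generated by $\psi_n$ and $I_n/\psi_n$. Neither these functions nor their reciprocals are in $L^2(\R)$, so no eigenvalue is added. At $t=0$ both transforms vanish on $\R_+$. Hence their initial profiles lie in $\cQ_0$.

The class $\cQ_0$ is scale invariant, so let $t=1/3$. Let $\phi$ be the Jost solution for $U$ at $k=i\varepsilon$, and put
\[
I=\int_s^\infty\phi^2,\qquad v=-\phi'/\phi,\qquad J=\phi^2/I .
\]
Then $v'=v^2-U-\varepsilon^2$ and $J'=J^2-2vJ$. Since $|u_n|\le U$ and $u_n\to U$, the Jost solutions converge, and
\begin{equation}\label{darb}
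u_n^{(1)}\to2v^2-U-2\varepsilon^2,\qquad u_n^{(2)}\to U-4vJ+2J^2 .
\end{equation}
By \eqref{volt}, $v>\varepsilon$. Also $v>y$, because $d=v-y$ satisfies $d'=(v+y)d-\varepsilon^2$ and $d(+\infty)=\varepsilon$.

Fix $s$. The Jost solution at $k=0$ is $\exp\int_s^\infty y$, so $v\to y$ and $J\to0$ as $\varepsilon\to0$. As $\varepsilon\to\infty$ we have $v\sim\varepsilon$ and $J\sim2\varepsilon$. Hence $J(s)=v(s)$ for some $\varepsilon=\varepsilon(s)$. For this $\varepsilon$, the second limit in \eqref{darb} at the point $s$ is $U-2v^2$, and Theorem \ref{thm} gives
\begin{equation}\label{squeeze}
-U\le U-2v^2\le U-2y^2 .
\end{equation}
The first limit in \eqref{darb} tends to $2y^2-U$ as $\varepsilon\to0$. Therefore $\inf u\le-|U-2y^2|$. Now $y^2/U\to0$ at $+\infty$, and $y^2/U\to1$ at $-\infty$ by Lemma \ref{lem:U}. This proves (2).

For (3), let $s\to-\infty$ with $\varepsilon=\varepsilon(s)$, and put $b=\sqrt{U(s)}\sim\sqrt{|s|/2}$. By \eqref{squeeze}, $J(s)/b=v(s)/b\to1$ and $\varepsilon\le b$. The function $Y(z)=y(s+z/b)/b$ solves
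\[
Y''=2Y^3+(sb^{-2}+zb^{-3})Y,
\]
where $sb^{-2}\to-2$, $Y(0)\to1$ and $Y'(0)=y(s)^2/U(s)-1\to0$. By continuous dependence, $Y\to1$ and $U(s+z/b)/b^2\to1$ locally uniformly in $z\in\C$.

Let $\Phi(z)=\phi(s+z/b)/\phi(s)$. Along any sequence on which $(1+\varepsilon^2/b^2)^{1/2}$ has a limit $\gamma$, we get $\Phi\to\cosh\gamma z-\gamma^{-1}\sinh\gamma z$. Since $\Phi$ decreases on $\R$, necessarily $\gamma=1$. Thus $\Phi\to e^{-z}$, and
\[
\frac{I(s+z/b)}{I(s)}=1-\frac{J(s)}b\int_0^z\Phi^2\longrightarrow\frac{1+e^{-2z}}2 .
\]
By Hurwitz's theorem, $I$ has a zero at $s+(i\pi/2+o(1))/b$.

For a fixed large negative $s$, the function $U$ is holomorphic near the closed disc of radius $2/b$ about $s$, so $F_1$ has no zeros in this disc. Hence $u_n\to U$ uniformly on it, and $I_n$ converges there to a nonzero constant multiple of $I$. For large $n$, then, $I_n$ has a zero as close as we like to that of $I$. This zero is a pole of $u_n^{(2)}$, and (3) follows by scaling.

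In (4) we have $R=i\kappa/(k-i\kappa)$. Move the contour down to $\Im k=\kappa/2$ and put $x=4\kappa^2t+z$. The residue gives the rank one kernel $\kappa e^{-2\kappa z-\kappa(p+p')}$, and the remaining integral is $O(e^{-3\kappa^3t})$ in trace norm. So $\tau\to1+\frac12e^{-2\kappa z}$ locally uniformly in $z\in\C$. The limit is the tau function of a soliton of depth $2\kappa^2$, and it has a zero with $\Im z=\pi/(2\kappa)$.
\end{proof}

\begin{remark}
The Hastings--McLeod solution itself is a barrier for the defocusing mKdV equation $r_t-6r^2r_x+r_{xxx}=0$. If $r$ is a real Schwartz solution vanishing on $\R_+$ at $t=0$, then
\[
|r(x,t)|\le(3t)^{-1/3}\,y\big(x/(3t)^{1/3}\big),\qquad t>0 .
\]
Indeed, Theorem \ref{thm} with $\kappa=0$ applies to $r^2\mp r_x$. At $t=1/3$ it shows that $d=\pm r-y$ satisfies $d'\ge(y\pm r)d$. So $d\exp\int_x^\infty(y\pm r)$ is nondecreasing and tends to $0$ at $+\infty$, which gives $d\le0$.
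\end{remark}

\begin{remark}
The upper bound is uniform in the dispersion. For $u_t-6uu_x+\epsilon^2u_{xxx}=0$ with any real $H^{-1}(\R)$ profile supported in $(-\infty,0]$, rescaling and \eqref{Ubound} give
\[
u(x,t)\le\frac{x_-}{6t}+U(0)\Big(\frac{\epsilon}{3t}\Big)^{2/3}.
\]
The first term is the rarefaction fan of the dispersionless equation.
\end{remark}

\begin{remark}
We have not determined the exact lower envelope $\inf_{q\in\cQ_0}u(x,t)$ at finite $s$. We also do not know whether the constant $\pi/2$ in Theorem \ref{thm:sharp}(3) is the smallest possible.
\end{remark}

\end{document}
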